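\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\ran}{ran}
\newcommand{\Pkl}{P_\kappa(\lambda)}
\newcommand{\cofin}{\mathrm{cofinal}}
\newcommand{\fa}{\mathfrak a}
\numberwithin{equation}{section}

\begin{document}
\title{Coloring pairs of small sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa=\mu^+$, where $\mu$ may be regular or singular, and let $\lambda>\kappa$. We prove in {\sf ZFC} that the nested pairs from $\Pkl$ can be colored with $\lambda$ colors so that all colors occur on every cofinal family. The number of colors can be raised to the cofinality of $\Pkl$, which is best possible, whenever $\lambda\geq 2^\mu$ or $\lambda<\kappa^{+\kappa}$.
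\end{abstract}

\maketitle

\section{Introduction}

This paper is about the failure of Ramsey's theorem for the directed set $\Pkl$ of all subsets of $\lambda$ of size less than $\kappa$. We show that it fails in a very strong way whenever $\kappa$ is a successor cardinal and $\lambda>\kappa$. The notation below combines the partition property of Jech~\cite{jech} with the square brackets of Erd\H{o}s, Hajnal, and Rado~\cite{ehr}.

\begin{definition}
Let $\kappa\leq\lambda$ be infinite cardinals with $\kappa$ regular. A family $U\subseteq\Pkl$ is {\em cofinal} if every member of $\Pkl$ is contained in a member of $U$. The least size of a cofinal family is denoted $u(\kappa,\lambda)$. Consider a function $c:\Pkl\times\Pkl\rightarrow\theta$.
\begin{enumerate}
\item We say that $c$ witnesses $\Pkl\nrightarrow[\cofin]^2_\theta$ if for every cofinal $U$ and every $\alpha<\theta$ there are $x\subsetneq y$ in $U$ with $c(x,y)=\alpha$.
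\item We call $c$ an {\em onto coloring with $\theta$ colors} if for every cofinal $U$ and every $\alpha<\theta$ there is an $s\in\Pkl$ such that for {\em every} $y\in\Pkl$ containing $s$, some $x\in U$ satisfies $x\subsetneq y$ and $c(x,y)=\alpha$.
\end{enumerate}
\end{definition}

An onto coloring witnesses the relation in (1), since we may take $y$ from $U$.

Some restriction on $\kappa$ is needed if one wants negative relations in {\sf ZFC}. Every coloring with two colors is constant on the nested pairs from a cofinal family if $\kappa$ is supercompact (Menas~\cite{menas}), and also if $\kappa=\omega$ and $\lambda=\omega_1$ (Jech and Shelah~\cite{js}). The picture for $\kappa=\omega_1$ is very different. After Todor\v{c}evi\'c~\cite{acta} proved $\omega_1\nrightarrow[\omega_1]^2_{\omega_1}$, Velleman~\cite{velleman} obtained $P_{\omega_1}(\lambda)\nrightarrow[\cofin]^2_\lambda$ for certain $\lambda$, and Todor\v{c}evi\'c~\cite{countable} obtained it for all uncountable $\lambda$. His method gives more than $\lambda$ colors in the presence of a correspondingly large {\em locally countable} family, that is, a family of countable sets only countably many of which fit inside any one countable set (see~\cite{countable} and \cite{walks}). The relation for uncountable sets was studied by Shioya~\cite{shioya}. Matet~\cite{matet} has related results with $\lambda^{<\kappa}$ colors for strongly compact $\kappa$, where one first passes to a suitable cofinal family.

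We address two problems that remain after this work. Does Todor\v{c}evi\'c's theorem hold for {\em every} successor cardinal $\kappa$? And how many colors can one have without assuming that locally small families exist? The next proposition gives an upper bound for the second problem, and shows where the difficulty in the first one lies.

\begin{proposition}\label{easy}
Let $\kappa\leq\lambda$ be infinite cardinals with $\kappa$ regular.
\begin{enumerate}
\item If $\Pkl\nrightarrow[\cofin]^2_\theta$, then $\theta\leq u(\kappa,\lambda)$.
\item $P_\kappa(\kappa)\nrightarrow[\cofin]^2_\theta$ if and only if $\kappa\nrightarrow[\kappa]^2_\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), count the pairs from a cofinal family of least size. One direction of (2) holds because an unbounded subset of $\kappa$ is a cofinal subfamily of $P_\kappa(\kappa)$. For the other, give $(x,y)$ the color of $\{\sup x,\sup y\}$ when the two suprema differ, and note that any cofinal family contains a chain of length $\kappa$ along which the suprema strictly increase.
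\end{proof}

Thus, when $\kappa=\mu^+$ for a singular $\mu$, the case $\lambda=\kappa$ is the old question of whether $\mu^+\nrightarrow[\mu^+]^2_{\mu^+}$, surveyed in~\cite{rinot}. Cardinal arithmetic disposes of this case and of all larger $\lambda$ at once:

\begin{proposition}\label{gch}
If $\kappa=\mu^+=2^\mu$ and $\lambda\geq\kappa$, then $\Pkl$ has an onto coloring with $\lambda$ colors.
\end{proposition}
\begin{proof}
By~\cite{ehr} (see the proof of Theorem~2.1 in~\cite{rinot}), there is $d:\kappa\times\kappa\rightarrow\mu$ such that for each $A\in[\kappa]^\mu$ we have $d[A\times\{\beta\}]=\mu$ for all large $\beta<\kappa$. For each nonempty $y\in\Pkl$ fix a map $h_y$ of $\mu$ onto $y$, and put
\[
c(x,y)=h_y\bigl(d(\sup(x\cap\kappa),\sup(y\cap\kappa))\bigr).
\]
Given a cofinal $U$, choose $\mu$ members $x$ of $U$ with distinct values of $\sup(x\cap\kappa)$. Every sufficiently large $y$ properly contains them all, and $c(\cdot,y)$ maps them onto~$y$.
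\end{proof}

We prove that once $\lambda>\kappa$, no hypothesis on $2^\mu$ is needed, nor any coloring of $\mu^+$ itself. Recall that for a set $\fa$ of regular cardinals, $\pcf(\fa)$ is the set of cofinalities of the linear orders $\prod\fa/D$, where $D$ ranges over the ultrafilters on $\fa$.

\begin{mainthm}
Let $\mu$ be an infinite cardinal, let $\kappa=\mu^+$, and let $\lambda>\kappa$. In each of the following cases $\Pkl$ has an onto coloring with $\theta$ colors, and hence $\Pkl\nrightarrow[\cofin]^2_\theta$:
\begin{enumerate}
\item $\theta=\lambda$;
\item $2^\mu\leq\lambda$ and $\theta=\lambda^\mu$;
\item $\theta\in\pcf(\fa)$ for some set $\fa$ of at most $\mu$ regular cardinals from $[\kappa,\lambda]$.
\end{enumerate}
\end{mainthm}

Part (1) solves the first problem completely. For regular $\mu$, the bare relation with $\lambda$ colors is within reach of the earlier methods, and we claim no novelty for it; the point is that singular $\mu$ is covered, with the strong conclusion of Proposition~\ref{gch}.

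Parts (2) and (3) solve the second problem whenever $\lambda\geq 2^\mu$ or $\lambda<\kappa^{+\kappa}$, and they go beyond the results above even for countable sets. For example, they give
\[
P_{\omega_1}(\omega_\omega)\nrightarrow[\cofin]^2_{u(\omega_1,\omega_\omega)}
\]
outright. Here a locally countable family of size $\aleph_{\omega+1}$ need not exist, since it would contradict $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$, which is consistent relative to large cardinals~\cite{lms}. What is left of the second problem is described at the end of Section~5.

\section{Background material}

From now on $\mu$ is an infinite cardinal, $\kappa=\mu^+$, and $\lambda>\kappa$. Thus $\Pkl$ consists of the subsets of $\lambda$ of size at most $\mu$.

\medskip
\noindent{\sf Club-guessing}
\smallskip

The following is a form of Shelah's club-guessing theorem~\cite[Chapter~III]{cardarith}. We include the proof because it matters that the prescribed order type may be a singular cardinal.

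\begin{lemma}\label{guess}
Let $\nu$ be an infinite cardinal, and let $\sigma>\nu^+$ be regular. There is a sequence $\langle C_\delta:\delta<\sigma\rangle$ of subsets of $\sigma$, each of order type $\nu$, such that every club in $\sigma$ contains some $C_\delta$.
\end{lemma}
\begin{proof}
For each $\gamma<\sigma$ of cofinality $\nu^+$, fix a club $K_\gamma\subseteq\gamma$ of order type $\nu^+$. Given a club $E\subseteq\sigma$, form the set of the first $\nu$ elements of $K_\gamma\cap E$ for each $\gamma$ for which there are that many, and let $\mathcal C(E)$ be the collection of these sets. As $|\mathcal C(E)|\leq\sigma$, it suffices to find $E$ such that every club contains a member of $\mathcal C(E)$.

If there is no such $E$, we can build a decreasing sequence $\langle E_i:i<\nu^+\rangle$ of clubs such that $E_{i+1}$ contains no member of $\mathcal C(E_i)$. The intersection $E^*$ is a club because $\nu^+<\sigma$. Let $\gamma$ be a limit point of $E^*$ of cofinality $\nu^+$. Then $K_\gamma\cap E^*$ is club in $\gamma$, so there is an $\eta<\gamma$ such that $K_\gamma\cap E^*\cap\eta$ has order type at least $\nu$. Since $|K_\gamma\cap\eta|\leq\nu$, there is an $i<\nu^+$ with
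\[
K_\gamma\cap E_i\cap\eta=K_\gamma\cap E_{i+1}\cap\eta .
\]
The first $\nu$ elements of $K_\gamma\cap E_i$ lie below $\eta$, and therefore they all belong to $E_{i+1}$. This contradicts the choice of $E_{i+1}$.
\end{proof}

\medskip
\noindent{\sf Coloring intervals}
\smallskip

We will need to treat many guessing sets at the same time. This is done by a disjoint refinement argument.

\begin{lemma}\label{intervals}
Let $\tau$ be an infinite regular cardinal, and let $\mathcal L$ be a family of fewer than $\tau$ subsets of an ordinal $\sigma$, each of order type $\tau$. There is a function $g:\sigma\rightarrow\tau$ such that for all $L\in\mathcal L$ and $\zeta<\tau$, there are $a<b$ in $L$ with $g$ constantly equal to $\zeta$ on the interval $[a,b)$.
\end{lemma}
\begin{proof}
Let $B=\{\sup L:L\in\mathcal L\}$. Each $\beta\in B$ has cofinality $\tau$, and $|B|<\tau$, so $\beta^-:=\sup(B\cap\beta)$ is less than $\beta$. The intervals $[\beta^-,\beta)$ for $\beta\in B$ are pairwise disjoint, so we may define $g$ on each of them separately.

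Fix $\beta\in B$. As $|\mathcal L|<\tau=\cf(\beta)$, there is a strictly increasing sequence $\langle\gamma_\zeta:\zeta<\tau\rangle$ in $[\beta^-,\beta)$ such that every $L\in\mathcal L$ with supremum $\beta$ has at least two points in every interval $[\gamma_\zeta,\gamma_{\zeta+1})$. Let $g$ take the value $\zeta$ on $[\gamma_\zeta,\gamma_{\zeta+1})$. Once this has been done for all $\beta$, give $g$ the value $0$ wherever it is still undefined.
\end{proof}

\medskip
\noindent{\sf Sparse families}
\smallskip

\begin{definition}
Let $\rho$ be an infinite cardinal. A sequence $\langle t_\alpha:\alpha<\theta\rangle$ of members of $\Pkl$ is {\em $\rho$-sparse} if $|\{\alpha<\theta:t_\alpha\subseteq y\}|\leq\rho$ for every $y\in\Pkl$.
\end{definition}

The singletons form a $\mu$-sparse sequence of length $\lambda$, and a one-to-one enumeration of $\Pkl$ is a $2^\mu$-sparse sequence of length $\lambda^\mu$. A third source is pcf theory. Kojman, Milovich, and Spadaro~\cite{kms} obtained sparse families of countable subsets of $\omega_\omega$ in this way. The argument below is Shelah's method for producing strongly increasing sequences, as presented in~\cite[Section~2]{am}.

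\begin{lemma}\label{sparse}
Let $\fa$ be a set of at most $\mu$ regular cardinals from $[\kappa,\lambda]$, and suppose $\lambda<\theta\in\pcf(\fa)$. Then $\lambda\geq\kappa^{+\omega}$, and there is a $\kappa^{++}$-sparse sequence of length $\theta$ in $\Pkl$.
\end{lemma}
\begin{proof}
Fix an ultrafilter $D$ on $\fa$ such that $\prod\fa/D$ has cofinality $\theta$. Since $\theta>\lambda$, it is nonprincipal. So $\fa$ is infinite, which gives $\lambda\geq\kappa^{+\omega}$. Put $\tau=\kappa^{++}$. After discarding at most three cardinals, we may assume $\min(\fa)>\tau$.

For each $\delta<\theta$ of cofinality $\tau$, fix a club $E_\delta\subseteq\delta$ of order type $\tau$. By recursion, choose a $<_D$-increasing sequence $\langle f_\alpha:\alpha<\theta\rangle$ in $\prod\fa$ such that
\begin{equation}\label{obedient}
\sup\{f_\beta:\beta\in E_\delta\}<_D f_\delta\quad\text{whenever }\cf(\delta)=\tau.
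\end{equation}
Here and below, suprema of functions are taken pointwise. We show that the sets $t_\alpha=\ran(f_\alpha)$ form a $\tau$-sparse sequence.

Suppose not, and fix $y\in\Pkl$ and $A\subseteq\theta$ of order type $\tau^+$ such that $t_\alpha\subseteq y$ for all $\alpha\in A$. Let $\delta^*=\sup A$. Lemma~\ref{guess}, with $\nu=\kappa$, provides sets $\langle C_\gamma:\gamma<\tau\rangle$ of order type $\kappa$ such that every club in $\tau$ contains one of them.

We define an increasing continuous sequence $\langle\xi_i:i\leq\tau\rangle$ of ordinals below $\delta^*$, starting from $\xi_0=0$. Given $\langle\xi_k:k\leq i\rangle$, put
\[
g_{\gamma,i}=\sup\{f_{\xi_k}:k\in C_\gamma,\ k\leq i\}\qquad(\gamma<\tau).
\]
As $\cf(\delta^*)>\tau$, there is an $\alpha_i\in A$ above $\xi_i$ such that for every $\gamma<\tau$,
\begin{equation}\label{catch}
(\exists\beta<\delta^*)[g_{\gamma,i}<_Df_\beta]\ \Longrightarrow\ g_{\gamma,i}<_Df_{\alpha_i}.
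\end{equation}
Let $\xi_{i+1}=\alpha_i+1$.

The ordinal $\delta=\xi_\tau$ is less than $\delta^*$ and has cofinality $\tau$. The set $\{k<\tau:\xi_k\in E_\delta\}$ is club in $\tau$, so it contains some $C_\gamma$. Write $g_i$ for $g_{\gamma,i}$. By \eqref{obedient} we have $g_i<_Df_\delta$, and so $g_i<_Df_{\alpha_i}$ by \eqref{catch}. Hence, if $i\in C_\gamma$ and $i'$ is the next element of $C_\gamma$, then
\[
g_i<_Df_{\alpha_i}<_Df_{\xi_{i'}}\leq g_{i'}.
\]
Choose $a_i\in\fa$ with $g_i(a_i)<f_{\alpha_i}(a_i)<g_{i'}(a_i)$. If $i<j$ are in $C_\gamma$ and $a_i=a_j=a$, then
\[
f_{\alpha_i}(a)<g_{i'}(a)\leq g_j(a)<f_{\alpha_j}(a).
\]
Thus $i\mapsto(a_i,f_{\alpha_i}(a_i))$ is a one-to-one map from $C_\gamma$ into $\fa\times y$. This is impossible, since $|C_\gamma|=\kappa$ and $|\fa\times y|\leq\mu$.
\end{proof}

\section{Main Lemma}

The lemma in this section produces a coloring which lets the smaller set of a pair select any element of the larger one. It continues to work after the cofinal family has been split into $\rho$ pieces, even if no piece is cofinal. This is the feature that will give us additional colors.

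The set $y$ is read as a list of guessing sets, one of which is correct for the family at hand. The set $x$ supplies two ordinals. The first tells us how much of the list to consider, and the second is colored by its position among the sets considered. For singular $\mu$, the lengths of the guessing sets have to be balanced against their number. A similar balance appears in the generalized $C$-sequences of Eisworth and Shelah~\cite{es} (see also~\cite{more}), and the use of club-guessing to generate colors goes back to Shelah~\cite{cardarith}.

\begin{lemma}\label{main}
Let $\rho$ be a cardinal with $\mu\leq\rho$ and $\rho^{++}\leq\lambda$. There is a function $c:\Pkl\times\Pkl\rightarrow\lambda$ with the following property. Whenever $\langle U_\epsilon:\epsilon<\rho\rangle$ is a sequence of subsets of $\Pkl$ with cofinal union, there are $\epsilon<\rho$, a family $W\subseteq U_\epsilon$ of size at most $\mu$, and a set $s\in\Pkl$ such that
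\begin{equation}\label{onto}
s\subseteq y\in\Pkl\ \Longrightarrow\ y\subseteq\{c(x,y):x\in W\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\sigma=\rho^{++}$. As $\sigma>\mu^+$, Lemma~\ref{guess} gives sets $\langle C_\delta:\delta<\sigma\rangle$ of order type $\mu$ such that every club in $\sigma$ contains one of them. For an ordinal $i<\mu$, put
\[
\tau(i)=
\begin{cases}
\mu&\text{if $\mu$ is regular,}\\
(|i|+\aleph_0)^+&\text{if $\mu$ is singular.}
\end{cases}
\]
In both cases $\tau(i)$ is an infinite regular cardinal and $i<\tau(i)\leq\mu$. Let $C_\delta^i$ be the set of the first $\tau(i)$ elements of $C_\delta$.

\medskip
\noindent{\sf The coloring.}
For each $y\in\Pkl$ fix a one-to-one map $e_y:y\rightarrow\mu$. For $i<\mu$, the family
\[
\mathcal L_{y,i}=\{C^i_\delta:\delta\in y\cap\sigma\text{ and }e_y(\delta)<i\}
\]
consists of fewer than $\tau(i)$ sets of order type $\tau(i)$. Let $g_{y,i}:\sigma\rightarrow\tau(i)$ be the function obtained from it by Lemma~\ref{intervals}.

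For $x\in\Pkl$, define
\[
\xi(x)=\sup(x\cap\rho^+)\qquad\text{and}\qquad\alpha(x)=\sup(x\cap\sigma).
\]
Since $|x|\leq\mu\leq\rho$, we have $\xi(x)<\rho^+$ and $\alpha(x)<\sigma$. Now set
\begin{equation}\label{defc}
c(x,y)=e_y^{-1}\bigl(g_{y,i}(\alpha(x))\bigr),\quad\text{where }i=e_y(\xi(x)).
\end{equation}
If $\xi(x)\notin y$, or if $g_{y,i}(\alpha(x))\notin\ran(e_y)$, put $c(x,y)=0$ instead.

\medskip
\noindent{\sf Choosing $\epsilon$.}
Let $\langle U_\epsilon:\epsilon<\rho\rangle$ have cofinal union. For $\epsilon<\rho$ and $\xi<\rho^+$ let
\[
B_{\epsilon,\xi}=\{\alpha(x):x\in U_\epsilon\text{ and }\xi(x)=\xi\},
\]
and let $A_\epsilon$ be the set of $\xi<\rho^+$ for which $B_{\epsilon,\xi}$ is unbounded in $\sigma$.

We claim that some $A_\epsilon$ is unbounded in $\rho^+$. If not, there is a $\xi^*<\rho^+$ such that $A_\epsilon\subseteq\xi^*$ for every $\epsilon<\rho$. The sets $B_{\epsilon,\xi}$ with $\xi\geq\xi^*$ are then bounded in $\sigma$. There are only $\rho^+$ of them, so all are subsets of a single $\alpha^*<\sigma$. By cofinality, there are $\epsilon<\rho$ and $x\in U_\epsilon$ with $\xi^*,\alpha^*\in x$. Then $\xi(x)\geq\xi^*$ and $\alpha(x)\geq\alpha^*$, although $\alpha(x)\in B_{\epsilon,\xi(x)}$. This contradiction proves the claim.

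Fix such an $\epsilon$, together with a set $A\subseteq A_\epsilon$ of size $\mu$.

\medskip
\noindent{\sf Choosing $W$ and $s$.}
The ordinals below $\sigma$ which are limit points of $B_{\epsilon,\xi}$ for every $\xi\in A$ form a club. Choose $\delta<\sigma$ such that $C_\delta$ is contained in this club. For each $\xi\in A$ and each pair $a<b$ from $C_\delta$, we can then pick $x_{\xi,a,b}\in U_\epsilon$ with
\begin{equation}\label{witness}
\xi(x_{\xi,a,b})=\xi\qquad\text{and}\qquad a\leq\alpha(x_{\xi,a,b})<b.
\end{equation}
Let $W$ be the family of all the sets $x_{\xi,a,b}$, and let $s=A\cup\{\delta\}$. Both have size at most~$\mu$.

\medskip
\noindent{\sf Verification.}
Suppose $s\subseteq y\in\Pkl$ and $\eta\in y$. Since $e_y$ is one-to-one and $|A|=\mu$, the set $e_y[A]$ is unbounded in $\mu$. Choose $\xi\in A$ such that $i:=e_y(\xi)$ is larger than both $e_y(\delta)$ and $e_y(\eta)$. Then
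\[
C^i_\delta\in\mathcal L_{y,i}\qquad\text{and}\qquad e_y(\eta)<\tau(i).
\]
By the choice of $g_{y,i}$, there are $a<b$ in $C^i_\delta$ such that $g_{y,i}$ has the constant value $e_y(\eta)$ on $[a,b)$. Let $x=x_{\xi,a,b}$. By \eqref{witness} we have $e_y(\xi(x))=i$ and $g_{y,i}(\alpha(x))=e_y(\eta)$. Now \eqref{defc} gives $c(x,y)=\eta$, and \eqref{onto} is established.
\end{proof}

\section{Main Theorem}

All three parts of the Main Theorem are instances of one statement. Its proof adapts the familiar stretching argument that passes from $\mu^+\nrightarrow[\mu^+]^2_\mu$ to $\mu^+\nrightarrow[\mu^+]^2_{\mu^+}$ (see the introduction of~\cite{more}). Here the color has to be decoded from the {\em smaller} member of the pair. Fixing the decoding parameter may destroy cofinality, and Lemma~\ref{main} tolerates this only on the side of $x$.

\begin{theorem}\label{stepup}
Suppose that $\mu\leq\rho$, that $\rho^{++}\leq\lambda$, and that there is a $\rho$-sparse sequence of length $\theta$ in $\Pkl$. Then $\Pkl$ has an onto coloring with $\theta$ colors.
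\end{theorem}
\begin{proof}
Let $\langle t_\alpha:\alpha<\theta\rangle$ be $\rho$-sparse, and let $c$ be as in Lemma~\ref{main}. For each $x\in\Pkl$, fix a function $h_x:\rho\rightarrow\theta$ whose range contains $\{\alpha<\theta:t_\alpha\subseteq x\}$. Define
\[
c^*(x,y)=
\begin{cases}
h_x(c(x,y))&\text{if }c(x,y)<\rho,\\
0&\text{otherwise.}
\end{cases}
\]

Let $U$ be cofinal and let $\alpha<\theta$. For $\epsilon<\rho$, put
\[
U_\epsilon=\{x\in U:h_x(\epsilon)=\alpha\}.
\]
Every member of $U$ containing $t_\alpha$ lies in some $U_\epsilon$, so the union of these families is cofinal. Let $\epsilon$, $W$, and $s$ be given by Lemma~\ref{main}. Choose $\beta\in\lambda\setminus\bigcup W$, and let
\[
s^*=s\cup\{\epsilon,\beta\}\cup\bigcup W.
\]
This set has size at most $\mu$.

Suppose $s^*\subseteq y\in\Pkl$. As $\epsilon\in y$, \eqref{onto} gives an $x\in W$ with $c(x,y)=\epsilon$. We have $x\subseteq y$ and $\beta\in y\setminus x$. Finally, $c^*(x,y)=h_x(\epsilon)=\alpha$ because $x\in U_\epsilon$.
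\end{proof}

\begin{proof}[Proof of the Main Theorem]
For (1), apply Theorem~\ref{stepup} to the sequence of singletons, with $\rho=\mu$. The requirement $\mu^{++}\leq\lambda$ is just our assumption $\lambda>\kappa$.

For (2), we may assume $\lambda^\mu>\lambda$, as otherwise (1) applies. Let $\rho=2^\mu$. Then $\rho^\mu=\rho$, and $(\rho^+)^\mu=\rho^+$ by Hausdorff's formula. So $\lambda$ is neither $\rho$ nor $\rho^+$, and therefore $\rho^{++}\leq\lambda$. Apply Theorem~\ref{stepup} to a one-to-one enumeration of $\Pkl$.

For (3), if $\theta\leq\lambda$ we use (1) and merge the surplus colors. If $\theta>\lambda$, then Lemma~\ref{sparse} supplies the hypotheses of Theorem~\ref{stepup} with $\rho=\kappa^{++}$.
\end{proof}

\section{Conclusions}

We first collect cases in which the exact number of colors is now determined. As before, $\kappa=\mu^+<\lambda$.

\begin{corollary}\label{optimal}
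Assume one of the following:
\begin{enumerate}
\item $\lambda\geq2^\mu$;
\item $\lambda<\kappa^{+\kappa}$;
\item $u(\kappa,\lambda)=\lambda$;
\item $\cf(\lambda)<\kappa$ and $u(\kappa,\lambda)=\lambda^+$.
\end{enumerate}
Then for every cardinal $\theta>0$,
\[
\Pkl\nrightarrow[\cofin]^2_\theta\quad\Longleftrightarrow\quad\theta\leq u(\kappa,\lambda).
\]
\end{corollary}
\begin{proof}
By Proposition~\ref{easy}, it suffices to obtain at least $u(\kappa,\lambda)$ colors. Cases (1) and (3) follow from parts (2) and (1) of the Main Theorem, respectively.

In case (4), Shelah's theorem on the existence of scales~\cite[Chapter~II, Theorem~1.5]{cardarith} gives a set $\fa$ of $\cf(\lambda)$ regular cardinals from $[\kappa,\lambda)$ with $\lambda^+\in\pcf(\fa)$. Part (3) of the Main Theorem then applies.

In case (2), write $\lambda=\nu^{+n}$, where $n<\omega$ and either $\nu=\kappa$ or $\nu$ is a singular cardinal above $\kappa$. Then $u(\kappa,\lambda)=\max\{\lambda,u(\kappa,\nu)\}$. By case (3) we may assume $u(\kappa,\nu)>\lambda$, so $\nu$ is singular. The set $\fa$ of all regular cardinals in the interval $(\mu,\nu)$ has size at most $\mu$. In this situation, another theorem of Shelah (see~\cite[Theorem~5.11]{am}) says that $\cf([\nu]^\mu,\subseteq)=\max\pcf(\fa)$. Thus $u(\kappa,\lambda)\in\pcf(\fa)$, and part (3) of the Main Theorem applies again.
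\end{proof}

In particular, if $2^{\aleph_0}\leq\aleph_{\omega_1}$, then the optimal number of colors for countable sets is attained at every $\lambda>\omega_1$. When $\lambda\geq2^\mu$ we may use the members of $\Pkl$ themselves as colors, which gives the following algebraic form of the result.

\begin{corollary}
If $\lambda\geq2^\mu$, then there is a binary operation $*$ on $\Pkl$ such that
\[
\{x*y:x\in U,\ y\in V,\ x\subsetneq y\}=\Pkl
\]
for all cofinal families $U$ and $V$. \qed
\end{corollary}

Because the family $W$ in Lemma~\ref{main} is small, the coloring also transfers to other directed sets.

\begin{proposition}
Let $P$ be a partial order in which every subset of size at most $\mu$ has an upper bound. Suppose $\langle p_\alpha:\alpha<\lambda\rangle$ is a sequence in $P$ such that
\[
\varphi(p):=\{\alpha<\lambda:p_\alpha\leq p\}
\]
has size at most $\mu$ for every $p\in P$. Then the pairs $p<q$ from $P$ can be colored with $\lambda$ colors so that all colors occur on every cofinal subset of $P$.
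\end{proposition}
\begin{proof}
Take $c$ from Lemma~\ref{main} with $\rho=\mu$, and give $(p,q)$ the color $c(\varphi(p),\varphi(q))$. If $U$ is cofinal in $P$, then $\varphi[U]$ is cofinal in $\Pkl$. Apply the lemma with every $U_\epsilon$ equal to $\varphi[U]$ to get $W$ and $s$, and choose $V\subseteq U$ of size at most $\mu$ with $\varphi[V]=W$.

Given $\alpha<\lambda$, pick $\beta\in\lambda\setminus\bigcup W$. Let $q\in U$ be above all members of $V$ and above $p_\gamma$ for all $\gamma\in s\cup\{\alpha,\beta\}$. By \eqref{onto} there is a $p\in V$ with $c(\varphi(p),\varphi(q))=\alpha$, and $p<q$ because $\beta\in\varphi(q)\setminus\varphi(p)$.
\end{proof}

Finally, let $p(\kappa,\lambda)$ be the supremum of $\lambda$ and all the cardinals $\theta$ appearing in part (3) of the Main Theorem. By Proposition~\ref{easy}, $p(\kappa,\lambda)\leq u(\kappa,\lambda)$.

\begin{proposition}\label{pp}
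If the supremum defining $p(\kappa,\lambda)$ is attained, or if $p(\kappa,\lambda)$ is singular, then $\Pkl$ has an onto coloring with $p(\kappa,\lambda)$ colors.
\end{proposition}
\begin{proof}
Put $\theta=p(\kappa,\lambda)$. By the Main Theorem we may assume that the supremum is not attained, so $\theta$ is singular and $\theta>\lambda$. By Lemma~\ref{sparse}, we have $\lambda\geq\kappa^{+\omega}$, and there are $\kappa^{++}$-sparse sequences of every length below $\theta$.

Let $\langle\theta_i:i<\cf(\theta)\rangle$ be a sequence of cardinals below $\theta$ with supremum $\theta$. Choose $\kappa^{++}$-sparse sequences $\langle s_i:i<\cf(\theta)\rangle$ and, for each $i$, $\langle t^i_\alpha:\alpha<\theta_i\rangle$. Consider the sets $s_i\cup t^i_\alpha$, indexed by the $\theta$ pairs $(i,\alpha)$. A member of $\Pkl$ contains $s_i$ for at most $\kappa^{++}$ values of $i$, and for each such $i$ it contains $t^i_\alpha$ for at most $\kappa^{++}$ values of $\alpha$. So these sets form a $\kappa^{++}$-sparse sequence, and Theorem~\ref{stepup} finishes the proof.
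\end{proof}

We have not shown that $u(\kappa,\lambda)$ colors are available in every case. By Corollary~\ref{optimal} and Proposition~\ref{pp}, an exception requires $\kappa^{+\kappa}\leq\lambda<2^\mu$. It also requires that either $p(\kappa,\lambda)<u(\kappa,\lambda)$, or $p(\kappa,\lambda)$ is a weakly inaccessible supremum that is not attained. Whether either can happen is a form of Shelah's problem on covering numbers versus pseudopowers~\cite{cardarith}.

\end{document}
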